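\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\symm}{\mathbb{R}^{d\times d}_{\mathrm{sym}}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[Fluids with a discontinuous-in-time exponent]{A short existence proof for non-Newtonian fluids with a discontinuous-in-time exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study incompressible flows whose stress tensor is monotone and grows with a variable exponent $s(t,x)\ge (3d+2)/(d+2)$, which is log-H\"older continuous in space and only measurable in time. Bul\'i\v{c}ek, Gwiazda, Skrzeczkowski and Wo\'znicki proved that weak solutions exist globally for large data. We give a short proof of their theorem. The approximate equation is tested with one explicit solenoidal field, built from the difference between the velocity and its spatial mollification. No pressure has to be reconstructed and no energy equality is needed for the limit. The argument works in every bounded open set.
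\end{abstract}

\maketitle

\section{Introduction}

\noindent The velocity $u$ and the pressure $\pi$ of a homogeneous incompressible fluid in a bounded domain $\Omega\subset\R^d$ obey
\begin{equation}\label{eq:system}
\p_t u+\DIV(u\otimes u)+\nabla\pi=\DIV S(t,x,Du)+f,\qquad \DIV u=0
\end{equation}
in $\Omega_T:=(0,T)\times\Omega$, with $u=0$ on $\p\Omega$ and $u(0)=u_0$. The force $f$ is given, and the viscous stress $S$ is a monotone function of the symmetric gradient $Du$.

For the power law $S\sim|Du|^{s-2}Du$ with a constant $s\ge\frac{3d+2}{d+2}$, existence of weak solutions goes back to Ladyzhenskaya \cite{Lad} and Lions \cite{Lions}. Smaller exponents were reached by truncation methods, see \cite{Wolf,DRW,BDS}. In models of electrorheological fluids $s$ is a function of $(t,x)$, see \cite{Ruz}. Exponents that are log-H\"older continuous in both variables are studied in \cite{Kal}, and a compensated compactness approach to measurable exponents is described in \cite{ZP}.

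Bul\'i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS} observed that scalar parabolic equations require no continuity of the exponent in time. Together with Wo\'znicki \cite{BGSW}, they extended this to \eqref{eq:system}, for any bounded exponent $s\ge\frac{3d+2}{d+2}$ that is log-H\"older continuous in space. We know of no other proof in this generality. Theirs splits the pressure into two families indexed by a covering of $\Omega$, two further terms and a harmonic part. It establishes local energy equalities for the approximations and for their limit, shows that the harmonic pressures are compact, identifies the limit of each pressure, and compares the two equalities.

Our proof replaces these steps by a single test of the approximate equation. Let $z^\eps$ be the convolution of $z$ with a radial mollifier, and let $Q_\eps z$ be the whole-space Leray projection of $z-z^\eps$. By the mean value property, \emph{the kernel of $Q_\eps$ is supported in the ball of radius $\eps$}. Hence, for a cut-off function $\psi\ge0$, the field
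\[
\Phi_\eps v=Q_\eps(\psi\,Q_\eps v)
\]
is solenoidal and compactly supported in $\Omega$. We use $\Phi_\eps u_n$ as a test function for the approximate solution $u_n$. As $\Phi_\eps$ is symmetric and nonnegative, the time derivative costs at most $\frac12\int\psi|u_0-u_0^\eps|^2$. Moreover, $D\Phi_\eps u_n$ is the sum of $\psi Du_n$, a term that converges strongly as $n\to\infty$, and a term that is small with $\eps$ uniformly in $n$. Letting $n\to\infty$ and then $\eps\to0$ gives the inequality required by Minty's method \cite{Minty}. The limit equation is never tested with a function depending on its solution.

Several ingredients are borrowed. From \cite{BGSW} we keep the regularization of $S$, the freezing of the exponent on small balls, and the localized monotonicity argument. The use of the $L^\infty_tL^2_x$ bound to control spatial mollifications comes from \cite{BGS,BGSW}; it rests on the usual combination of log-H\"older continuity with Jensen's inequality, see \cite{DHHR}. Constantin \cite{Con} used the fact that the pressure minus its local average is given by a local formula, and the locality of $Q_\eps$ is the same phenomenon. Other ways to avoid the pressure appear in \cite{BDS,Kwon}, and splitting the velocity as $u^\eps+(u-u^\eps)$ is familiar from \cite{CET}. What we add is the test function $\Phi_\eps u_n$ and the resulting one-sided estimate.

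Section~\ref{sec:main} contains the hypotheses and the theorem. The test function is studied in Section~\ref{sec:test}, approximate solutions are built in Section~\ref{sec:approx}, and the limit is taken in Section~\ref{sec:proof}. The Appendix lists the textbook facts that we use and proves two standard lemmas. No result of \cite{BGS,BGSW} is invoked.

\section{Preliminaries and the main result}\label{sec:main}

\noindent Throughout, $d\ge2$, $T>0$, the set $\Omega\subset\R^d$ is open and bounded, and $\Omega_t:=(0,t)\times\Omega$. Functions on $\Omega$ are extended by zero. We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $(\cdot,\cdot)$ for the scalar product of $L^2(\R^d)$, and $r'=r/(r-1)$. Bochner spaces are abbreviated as in $L^1_tL^2_x$, and Lebesgue measure is usually omitted from integrals. We fix a radial function $0\le\eta\in C_c^\infty(B_1(0))$ with integral one, and put $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ and $v^\eps=\eta_\eps*v$. All convolutions act in space only.

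\subsection*{Assumptions on the exponent}

\begin{Ass}\label{ass:s}
The function $s:\Omega_T\to[1,\infty)$ is measurable, and there are finite constants $L$ and $m$ such that
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $|s(t,x)-s(t,y)|\le L/\bigl|\log|x-y|\bigr|$ for all $t$ and all $x,y\in\Omega$ with $0<|x-y|\le\frac12$,
\item\label{A2} $p:=\frac{3d+2}{d+2}\le s\le m$ a.e. in $\Omega_T$.
\end{enumerate}
\end{Ass}

\noindent Note that $p\ge2$ and $2p'=p(1+\frac2d)=3+\frac2d$. By \ref{A1}, for a.e. $t$ the bounds \ref{A2} hold at every $x\in\Omega$. The variable exponent spaces $L^{s}$ and $L^{s'}$ are taken over $\Omega_T$, and $L^{p'}(\Omega_T)\subset L^{s'}\subset L^{m'}(\Omega_T)$.

Let $\mathcal V$ be the set of solenoidal fields in $C_c^\infty(\Omega;\R^d)$. Its closures in $L^2$ and in $W^{1,m}$ are denoted by $H$ and $V$. Elements of $H$ are solenoidal in all of $\R^d$. We also set
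\[
\mathcal W:=\{v\in L^m(0,T;V):\ \p_tv\in L^{m'}(0,T;V^*)\}.
\]

\subsection*{Assumptions on the stress}

We write $S(\xi)$ for $S(t,x,\xi)$.

\begin{Ass}\label{ass:S}
The map $S:\Omega_T\times\symm\to\symm$ has the following properties, for a.e. $(t,x)$ and all $\xi,\zeta\in\symm$:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} it is a Carath\'eodory function,
\item\label{T2} $c\,S(\xi):\xi\ge|\xi|^{s}+|S(\xi)|^{s'}-h$, with a constant $c>0$ and $0\le h\in L^1(\Omega_T)$,
\item\label{T3} $(S(\xi)-S(\zeta)):(\xi-\zeta)\ge0$.
\end{enumerate}
\end{Ass}

\noindent Young's inequality turns \ref{T2} into the growth bound
\begin{equation}\label{eq:growth}
|S(\xi)|^{s'}\le C|\xi|^s+2h.
\end{equation}

\subsection*{Main result}

\begin{thm}\label{thm:main}
Let Assumptions~\ref{ass:s} and~\ref{ass:S} hold, let $u_0\in H$, and let
\[
f\in L^1_tL^2_x+L^{p'}\bigl(0,T;(W^{1,p}_0(\Omega))^*\bigr).
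\]
Then there is $u\in L^\infty(0,T;H)\cap L^p(0,T;W^{1,p}_0(\Omega))$ with $Du\in L^s$ such that
\begin{equation}\label{eq:weak}
\int_{\Omega_T}-u\cdot\p_t\phi-u\otimes u:\nabla\phi+S(Du):D\phi
=\int_0^T\langle f,\phi\rangle+\int_\Omega u_0\cdot\phi(0)
\end{equation}
for all $\phi\in C_c^\infty([0,T)\times\Omega;\R^d)$ with $\DIV\phi=0$.
\end{thm}

\noindent This contains \cite[Theorem 2.3]{BGSW}, where $p$ and $m$ are called $s_{\min}$ and $s_{\max}$. There it is also assumed that $d\in\{2,3\}$, that $\Omega$ is Lipschitz, and that $S(0)=0$.

It is enough to treat $f\in L^1_tL^2_x$. Indeed, let $f_2$ be the second summand of $f$. By Korn's inequality \ref{F:korn} and the Hahn--Banach theorem, there is $F_0\in L^{p'}(\Omega_T;\symm)\subset L^{s'}$ with $\int_0^T\langle f_2,\phi\rangle=\int_{\Omega_T}F_0:D\phi$ for all $\phi\in L^p_tW^{1,p}_{0,x}$. So we may drop $f_2$ and replace $S$ by $S-F_0$. This preserves \ref{T1} and \ref{T3}. It also preserves \ref{T2}, with new $c$ and $h$, because
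\[
c|F_0||\xi|\le\tfrac12|\xi|^s+C|F_0|^{s'},\qquad |S-F_0|^{s'}\le C\bigl(|S|^{s'}+|F_0|^{s'}\bigr).
\]
From now on $f\in L^1_tL^2_x$.

\section{A solenoidal test function}\label{sec:test}

\noindent Put $\gamma:=\frac1{d+1}$. Call a ball $B=B_\rho(x_0)$ \emph{small} if $2B:=B_{2\rho}(x_0)\Subset\Omega$ and, for every $t$, the oscillation of $s(t,\cdot)$ on $2B$ is at most $2\gamma$. By \ref{A1}, each point of $\Omega$ is the centre of a small ball. In this section we fix a small ball $B$ and $0\le\psi\in C_c^\infty(B)$, and we let $0<\eps<\min\{\rho/3,1/4\}$. Constants may depend on $\psi$, but not on $\eps$ or $t$.

Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^d$, and set $G_\eps:=\Gamma-\Gamma*\eta_\eps$. Since $\eta$ is radial and $\Gamma$ is harmonic away from the origin, the mean value property gives
\begin{equation}\label{eq:G}
G_\eps(x)=0\quad\text{for }|x|>\eps,\qquad\text{and clearly}\qquad -\Delta G_\eps=\delta_0-\eta_\eps .
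\end{equation}
Furthermore, $\nabla G_\eps=\eps^{1-d}(\nabla G_1)(\cdot/\eps)$ and $|\nabla G_1(x)|\le C|x|^{1-d}$. Thus $\|\nabla G_\eps\|_a\le C\eps^{1-d+d/a}$ for $1\le a\le 1+\frac1d=\frac{1}{1-\gamma}$. In particular,
\begin{equation}\label{eq:Gnorm}
\|\nabla G_\eps\|_1\le C\eps,\qquad \|\nabla G_\eps\|_a\le C\eps^\gamma\quad\text{for }1\le a\le\tfrac1{1-\gamma}.
\end{equation}

For $v\in H\cap W^{1,p}_0(\Omega)$ we define
\begin{equation}\label{eq:Phi}
w:=v-v^\eps,\qquad \Pi:=G_\eps*(\nabla\psi\cdot w),\qquad
\Phi_\eps v:=\psi w-(\psi w)^\eps+\nabla\Pi .
\end{equation}
With $g:=\frac12(w\otimes\nabla\psi+\nabla\psi\otimes w)$ we have $D(\psi w)=\psi Dw+g$. Therefore
\begin{equation}\label{eq:split}
D\Phi_\eps v=\psi Dv-R_\eps v+E_\eps v,
\end{equation}
where the regular part and the error are
\[
R_\eps v:=\psi Dv^\eps+(\psi Dw)^\eps,\qquad E_\eps v:=g-g^\eps+\nabla^2\Pi .
\]
By \eqref{eq:G}, the functions $\Phi_\eps v$, $R_\eps v$ and $E_\eps v$ have compact support in $2B$. The next theorem collects all that we need to know about them.

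\begin{thm}\label{thm:test}
Let $M>0$. The following statements hold, with $C$ allowed to depend on $M$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\Phi_\eps:V\to V$ is linear and bounded. For $v,\tilde v\in V$ and $z\in L^2(\Omega;\R^d)$,
\[
(\Phi_\eps v,\tilde v)=\int_\Omega\psi\,(v-v^\eps)\cdot(\tilde v-\tilde v^\eps),\qquad
|(\Phi_\eps v,z)|\le C\bigl(\|z-z^\eps\|_2+\eps\|z\|_2\bigr)\|v\|_2 .
\]
\item\label{P2} If $v\in V$, then $\|E_\eps v\|_m\le C\eps\|Dv\|_m$. If also $\|v\|_2\le M$, then for a.e. $t$ and every measurable $F$ on $\Omega$,
\[
\int_\Omega|F||E_\eps v|\le C\eps^{\gamma/2}\int_\Omega\bigl(1+|F|^{s'(t,\cdot)}+|Dv|^{s(t,\cdot)}\bigr).
\]
\item\label{P3} Let $v_n,v\in L^\infty(0,T;H)\cap L^p_tW^{1,p}_{0,x}$. If $\|v_n(t)\|_2\le M$ and $v_n(t)\wto v(t)$ in $H$ for all $t$, then $R_\eps v_n\to R_\eps v$ in $L^m(\Omega_T)$ as $n\to\infty$.
\item\label{P4} If $v\in L^\infty(0,T;H)\cap L^p_tW^{1,p}_{0,x}$ and $Dv\in L^s$, then $R_\eps v\wto\psi Dv$ in $L^s$ as $\eps\to0$.
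\end{enumerate}
\end{thm}

\begin{proof}
\underline{Proof of \ref{P1}.} Let $k:=\nabla\psi\cdot w=\DIV(\psi w)$. By \eqref{eq:G}, $-\Delta\Pi=k-k^\eps$, so $\DIV\Phi_\eps v=0$. Since $\nabla\Pi=\nabla G_\eps*k$, we have $\|\Phi_\eps v\|_{W^{1,m}}\le C\|v\|_{W^{1,m}}$. A solenoidal $W^{1,m}$ field with compact support in $\Omega$ belongs to $V$, by mollification. Next, as $\eta$ is even,
\[
(\Phi_\eps v,z)=(\psi w,z-z^\eps)+(\nabla\Pi,z).
\]
The last term vanishes if $z\in V$. In general it is at most $C\eps\|v\|_2\|z\|_2$, by \eqref{eq:Gnorm}.

\smallskip
\noindent\underline{Proof of \ref{P2}.} The Calder\'on--Zygmund inequality \ref{F:CZ}, applied to $\Pi$, gives
\begin{equation}\label{eq:CZ}
\|E_\eps v\|_r\le C\|w\|_{L^r(B)}\qquad\text{uniformly in }r\in[p,m+1].
\end{equation}
As $v$ is solenoidal, $\Delta v=2\DIV Dv$. Hence $w=-G_\eps*\Delta v=-2\,G_\eps*\DIV Dv$, and
\begin{equation}\label{eq:w}
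|w|\le2\,|\nabla G_\eps|*|Dv| .
\end{equation}
The first claim follows from \eqref{eq:Gnorm}, \eqref{eq:CZ} and \eqref{eq:w}.

For the second claim, fix $t$ and put $q:=\inf_{2B}s(t,\cdot)$ and $r:=q+2\gamma$. Then $q\le s(t,\cdot)\le r\le 2q$ on $2B$. Young's convolution inequality with $\frac1a=1-\frac\gamma q$, together with \eqref{eq:w} and \eqref{eq:Gnorm}, yields
\[
\|w\|_{L^{q/(1-\gamma)}(B)}\le C\eps^\gamma\|Dv\|_{L^q(2B)}.
\]
By H\"older's inequality and $\|w\|_2\le2M$,
\[
\int_B|w|^r\le\|w\|_{L^{q/(1-\gamma)}(B)}^q\,\|w\|_2^{2\gamma}\le C\eps^{\gamma q}\int_{2B}|Dv|^q .
\]
Now we use \eqref{eq:CZ} and $q/r\ge\frac12$ to obtain
\[
\int_\Omega|F||E_\eps v|\le C\eps^{\gamma/2}\|F\|_{L^{r'}(2B)}\Bigl(\int_{2B}|Dv|^q\Bigr)^{1/r}
\le C\eps^{\gamma/2}\int_{2B}\bigl(|F|^{r'}+|Dv|^q\bigr).
\]
This proves the claim, because $r'\le s'$ and $q\le s$ on $2B$.

\smallskip
\noindent\underline{Proof of \ref{P3}.} We have $R_\eps v(x)=\int K(x,y)Dv(y)\diff y$ with
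\[
K(x,y)=\bigl(\psi(x)+\psi(y)\bigr)\eta_\eps(x-y)-\int\eta_\eps(x-z)\,\psi(z)\,\eta_\eps(z-y)\diff z .
\]
This kernel is smooth, satisfies $|K|+\eps|\nabla_yK|\le C\eps^{-d}$, and vanishes unless $|x-y|<2\eps$ and $\dist(x,B)<\eps$. Integrating by parts in $y$, we see that $v\mapsto R_\eps v(x)$ is continuous on $H$ for each $x$, and that
\begin{equation}\label{eq:Rsup}
|R_\eps v(x)|\le C\eps^{-d-1}\|v\|_2 .
\end{equation}
So $R_\eps v_n\to R_\eps v$ pointwise and boundedly.

\smallskip
\noindent\underline{Proof of \ref{P4}.} Fix $(t,x)$ with $\dist(x,B)<\eps$. Then $B_{2\eps}(x)\subset2B$, and we put $\sigma:=\inf_{B_{2\eps}(x)}s(t,\cdot)$. By \ref{A1} and \eqref{eq:Rsup}, with $C\ge1$ depending on $\|v\|_{L^\infty_tL^2_x}$,
\[
|R_\eps v(t,x)|^{s(t,x)-\sigma}\le\bigl(C\eps^{-d-1}\bigr)^{L/|\log2\eps|}\le C .
\]
The bound $|K|\le C\eps^{-d}$ and Jensen's inequality now give
\[
|R_\eps v(t,x)|^{s(t,x)}\le C|R_\eps v(t,x)|^{\sigma}
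\le\frac{C}{\eps^d}\int_{B_{2\eps}(x)}\bigl(1+|Dv(t,y)|^{s(t,y)}\bigr)\diff y .
\]
Integration in $(t,x)$ shows that $R_\eps v$ is bounded in the reflexive space $L^s$. Since $Dv^\eps\to Dv$ and $Dw\to0$ in $L^p((0,T)\times\R^d)$, its only possible weak limit is $\psi Dv$.
\end{proof}

\section{The approximating problem}\label{sec:approx}

\noindent For $n\in\N$ we set
\[
S_n(\xi):=S(\xi)+\tfrac1n|\xi|^{m-2}\xi,\qquad f_n(t):=f(t)\,\mathbf 1_{\{\|f(t)\|_2\le n\}} .
\]
The tensor $S_n$ is monotone. By \eqref{eq:growth} it satisfies $|S_n(\xi)|^{m'}\le C(1+h+|\xi|^m)$. So we are in the classical setting of \cite{Lad,Lions}, and we include the usual argument for completeness.

\begin{thm}\label{thm:approx}
For each $n$ there is $u_n\in\mathcal W$ with $u_n(0)=u_0$ such that
\begin{equation}\label{eq:approx}
\int_0^T\langle\p_tu_n,\phi\rangle+\int_{\Omega_T}\bigl(S_n(Du_n)-u_n\otimes u_n\bigr):D\phi=\int_{\Omega_T}f_n\cdot\phi
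\end{equation}
for all $\phi\in L^m(0,T;V)$. With $C$ independent of $n$,
\begin{equation}\label{eq:bounds}
\sup_t\|u_n(t)\|_2^2+\int_{\Omega_T}\Bigl(|Du_n|^s+|S(Du_n)|^{s'}+\tfrac1n|Du_n|^m\Bigr)\le C .
\end{equation}
\end{thm}

\begin{proof}
Fix $e_1,e_2,\ldots\in\mathcal V$ which are orthonormal in $H$ and span a dense subspace of $V$. Carath\'eodory's theorem provides, locally in time, a function $v_k$ with values in $\operatorname{span}\{e_1,\dots,e_k\}$ such that
\begin{equation}\label{eq:galerkin}
\frac{\diff}{\diff t}(v_k,e_j)+\int_\Omega\bigl(S_n(Dv_k)-v_k\otimes v_k\bigr):De_j=(f_n,e_j)
\end{equation}
and $(v_k(0),e_j)=(u_0,e_j)$ for $j\le k$. By \eqref{eq:conv} with $\psi=1$, the convective term drops out of the energy balance:
\begin{equation}\label{eq:energy}
\tfrac12\|v_k(t)\|_2^2+\int_{\Omega_t}S_n(Dv_k):Dv_k=\tfrac12\|v_k(0)\|_2^2+\int_{\Omega_t}f_n\cdot v_k .
\end{equation}
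The last term is at most $\|f\|_{L^1_tL^2_x}\sup_{\tau\le t}\|v_k(\tau)\|_2$. So \ref{T2} gives \eqref{eq:bounds} for $v_k$, uniformly in $k$ and $n$, and $v_k$ exists on $[0,T]$.

Keep $n$ fixed. Then $v_k$ is bounded in $L^m(0,T;V)$ by \ref{F:korn}, while $S_n(Dv_k)$ and, by \ref{F:GN}, $v_k\otimes v_k$ are bounded in $L^{m'}(\Omega_T)$. By \eqref{eq:galerkin}, $\frac{\diff}{\diff t}(v_k,e_j)$ is bounded in $L^{m'}(0,T)$ for each $j$. Along a subsequence, $v_k\to v$ in the sense of Lemma~\ref{lem:compact}, $v_k\wto v$ in $L^m(0,T;V)$, and $S_n(Dv_k)\wto A$ in $L^{m'}(\Omega_T)$. We integrate \eqref{eq:galerkin} over $(0,t)$, let $k\to\infty$, and use the density of the span of the $e_j$. This shows that $v\in\mathcal W$, that $v(0)=u_0$, and that $v$ satisfies \eqref{eq:approx} with $A$ in place of $S_n(Dv)$.

By \ref{F:chain} and \eqref{eq:conv}, testing with $v$ gives the analogue of \eqref{eq:energy} for $v$ and $A$. Since $v_k(T)\wto v(T)$ in $H$,
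\[
\limsup_{k\to\infty}\int_{\Omega_T}S_n(Dv_k):Dv_k\le\tfrac12\|u_0\|_2^2-\tfrac12\|v(T)\|_2^2+\int_{\Omega_T}f_n\cdot v=\int_{\Omega_T}A:Dv .
\]
Lemma~\ref{lem:minty} with $\sigma=m$ and $\psi=1$ gives $A=S_n(Dv)$. We put $u_n:=v$. Its energy identity implies \eqref{eq:bounds}, exactly as for $v_k$.
\end{proof}

\section{Proof of the main result by monotonicity}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\underline{Step 1: Compactness.} Take $u_n$ from Theorem~\ref{thm:approx} and write
\[
F_n:=S(Du_n)-u_n\otimes u_n,\qquad \beta_n:=\tfrac1n|Du_n|^{m-2}Du_n .
\]
By \eqref{eq:bounds}, \ref{F:korn} and \ref{F:GN}, the sequence $u_n$ is bounded in $L^p_tW^{1,p}_{0,x}$ and in $L^{2p'}(\Omega_T)$. Hence $F_n$ is bounded in $L^{s'}$. Also, \eqref{eq:bounds} gives
\begin{equation}\label{eq:beta}
\|\beta_n\|_{L^{m'}(\Omega_T)}\le Cn^{-1/m},\qquad \|\beta_n\|_{L^{m'}(\Omega_T)}\|Du_n\|_{L^m(\Omega_T)}\le C .
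\end{equation}
By \eqref{eq:approx}, $\frac{\diff}{\diff t}(u_n,e_j)$ is the sum of a term dominated by $\|f(t)\|_2$ and a term bounded in $L^{m'}(0,T)$. So Lemma~\ref{lem:compact} applies, and along a subsequence
\begin{gather*}
u_n(t)\wto u(t)\ \text{ in }H\text{ for all }t,\qquad u_n\to u\ \text{ in }L^3(\Omega_T),\qquad Du_n\wto Du\ \text{ in }L^s,\\
S(Du_n)\wto\chi\quad\text{and}\quad F_n\wto F:=\chi-u\otimes u\quad\text{ in }L^{s'} .
\end{gather*}
The function $u$ lies in the spaces named in the theorem. In \eqref{eq:approx} we take $\phi$ as in \eqref{eq:weak}, integrate by parts in time, and let $n\to\infty$. This gives \eqref{eq:weak} with $\chi$ in place of $S(Du)$. It remains to prove that $\chi=S(Du)$.

\smallskip
\noindent\underline{Step 2: Testing with $\Phi_\eps u_n$.} Let $B$, $\psi$ and $\eps$ be as in Section~\ref{sec:test}. By \ref{P1}, $\Phi_\eps u_n$ is admissible in \eqref{eq:approx}, and \ref{F:chain} yields
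\[
\int_0^T\langle\p_tu_n,\Phi_\eps u_n\rangle=\Bigl[\tfrac12\int_\Omega\psi\,|u_n-u_n^\eps|^2\Bigr]_{t=0}^{t=T}\ge-C\|u_0-u_0^\eps\|_2^2 .
\]
From \ref{P1}, \ref{P2}, \eqref{eq:bounds} and \eqref{eq:beta} we get
\begin{gather*}
\Bigl|\int_{\Omega_T}f_n\cdot\Phi_\eps u_n\Bigr|\le C\bigl(\|f-f^\eps\|_{L^1_tL^2_x}+\eps\bigr),\\
\int_{\Omega_T}|F_n||E_\eps u_n|\le C\eps^{\gamma/2},\qquad \int_{\Omega_T}|\beta_n||E_\eps u_n|\le C\eps .
\end{gather*}
We insert \eqref{eq:split} into \eqref{eq:approx} and discard the term $\psi\beta_n:Du_n\ge0$. The result is
\begin{equation}\label{eq:key}
\int_{\Omega_T}\psi F_n:Du_n\le\int_{\Omega_T}(F_n+\beta_n):R_\eps u_n+\omega(\eps),
\end{equation}
where $\omega(\eps)$ does not depend on $n$ and tends to zero with $\eps$.

\smallskip
\noindent\underline{Step 3: The two limits.} We have $F_n+\beta_n\wto F$ in $L^{m'}(\Omega_T)$. By \ref{P3}, the integral on the right of \eqref{eq:key} tends to $\int_{\Omega_T}F:R_\eps u$ as $n\to\infty$. Since $F\in L^{s'}$, \ref{P4} then allows us to let $\eps\to0$:
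\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\int_{\Omega_T}\psi F_n:Du_n\le\int_{\Omega_T}\psi F:Du .
\end{equation}

\smallskip
\noindent\underline{Step 4: Identification of $\chi$.} By \eqref{eq:conv} and the convergence in $L^3(\Omega_T)$,
\[
\int_{\Omega_T}\psi\,u_n\otimes u_n:Du_n=-\tfrac12\int_{\Omega_T}|u_n|^2u_n\cdot\nabla\psi\ \longrightarrow\ \int_{\Omega_T}\psi\,u\otimes u:Du .
\]
Adding this to \eqref{eq:limsup}, we find
\[
\limsup_{n\to\infty}\int_{\Omega_T}\psi\,S(Du_n):Du_n\le\int_{\Omega_T}\psi\,\chi:Du .
\]
By Lemma~\ref{lem:minty} with $\sigma=s$, we have $\chi=S(Du)$ a.e. in $(0,T)\times\{\psi>0\}$. Countably many sets $\{\psi>0\}$ cover $\Omega$, so the proof is complete.
\end{proof}

\begin{rem}
The value of $p$ matters only for the convective term. If this term is deleted from \eqref{eq:system}, the same proof works with any $p>1$ in \ref{A2}. One takes $m\ge2$ and uses only the weak convergence of $v_n(t)$ from Lemma~\ref{lem:compact}.
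\end{rem}

\appendix

\section{Classical tools}

\noindent The following textbook facts are used without proof. All of them except the first concern constant exponents.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:Ls} The space $L^s$ is reflexive and its dual is $L^{s'}$. A set is bounded in $L^s$ if and only if $\int_{\Omega_T}|\xi|^s$ is bounded on it, and likewise for $s'$. See \cite[Chapter 3]{DHHR}.
\item\label{F:korn} (Korn, Poincar\'e) If $1<r<\infty$, then $\|v\|_{W^{1,r}}\le C\|Dv\|_r$ for all $v\in W^{1,r}_0(\Omega;\R^d)$. See \cite{MNRR}.
\item\label{F:GN} (Gagliardo--Nirenberg) For $v\in W^{1,p}_0(\Omega)$ we have $\|v\|_{2p'}^{2p'}\le C\|v\|_2^{2p/d}\|\nabla v\|_p^p$. Here $2p'=p(1+\frac2d)$ is used. See \cite[Chapter 1]{Rou}.
\item\label{F:CZ} (Calder\'on--Zygmund) If $\Pi$ has compact support and $\Delta\Pi\in L^r(\R^d)$ with $1<r<\infty$, then $\|\nabla^2\Pi\|_r\le C\|\Delta\Pi\|_r$. The constant is uniform for $r$ in compact subsets of $(1,\infty)$. See \cite[Chapters II and III]{Stein}.
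\item\label{F:chain} The space $\mathcal W$ embeds continuously into $C([0,T];H)$, and $C^1([0,T];V)$ is dense in $\mathcal W$. See \cite[Section 7.2]{Rou}. Consequently, let $\Phi:V\to V$ be linear and bounded, and suppose that $(\Phi v,\tilde v)=b(v,\tilde v)$ for a symmetric bounded bilinear form $b$ on $H$. Then, for $v\in\mathcal W$,
\[
\int_0^t\langle\p_tv,\Phi v\rangle=\tfrac12b(v(t),v(t))-\tfrac12b(v(0),v(0)).
\]
Indeed, this is clear for $v\in C^1([0,T];V)$, and both sides are continuous on $\mathcal W$.
\end{enumerate}

\noindent For $v\in H\cap W^{1,p}_0(\Omega)$ and $\psi\in C^\infty(\R^d)$ we also have
\begin{equation}\label{eq:conv}
\int_\Omega\psi\,v\otimes v:Dv=-\tfrac12\int_\Omega|v|^2v\cdot\nabla\psi .
\end{equation}
For $v^\eps$ this is an integration by parts in $\R^d$, and $v^\eps\to v$ in $W^{1,p}\cap L^{2p'}$ by \ref{F:GN}.

\begin{lem}[Compactness]\label{lem:compact}
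Let $(e_j)$ be an orthonormal basis of $H$, and let $v_n$ be bounded in $C([0,T];H)\cap L^p_tW^{1,p}_{0,x}$. Suppose that for each $j$ the functions $t\mapsto(v_n(t),e_j)$ are equicontinuous. Then there is a weakly continuous $v:[0,T]\to H$ such that, along a subsequence, $v_n(t)\wto v(t)$ in $H$ for all $t$, and
\[
v_n\wto v\ \text{ in }L^p_tW^{1,p}_{0,x},\qquad v_n\to v\ \text{ in }L^3(\Omega_T),\qquad v_n\otimes v_n\wto v\otimes v\ \text{ in }L^{p'}(\Omega_T).
\]
\end{lem}

\begin{proof}
The Arzel\`a--Ascoli theorem and a diagonal argument give $v$ and the convergence of $v_n(t)$. Hence $v_n^\eps\to v^\eps$ pointwise and boundedly for fixed $\eps$. Since $\|v_n-v_n^\eps\|_{L^p(\Omega_T)}\le C\eps$ and $p\ge2$, it follows that $v_n\to v$ in $L^2(\Omega_T)$. The remaining claims follow from the bounds in $L^p_tW^{1,p}_{0,x}$ and, by \ref{F:GN}, in $L^{2p'}(\Omega_T)$, where $2p'>3$.
\end{proof}

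\begin{lem}[Minty's argument]\label{lem:minty}
Let $\sigma=s$ or $\sigma=m$. Let $A$ satisfy \ref{T1}, \ref{T3} and $|A(\xi)|^{\sigma'}\le C|\xi|^\sigma+h_0$ with $h_0\in L^1(\Omega_T)$, and let $0\le\psi\in L^\infty(\Omega)$. If $\xi_n\wto\xi$ in $L^\sigma$, $A(\xi_n)\wto\chi$ in $L^{\sigma'}$, and
\[
\limsup_{n\to\infty}\int_{\Omega_T}\psi A(\xi_n):\xi_n\le\int_{\Omega_T}\psi\chi:\xi,
\]
then $\psi\chi=\psi A(\xi)$ a.e. in $\Omega_T$.
\end{lem}

\begin{proof}
For $\zeta\in L^\infty(\Omega_T;\symm)$ and $0<\lambda<1$ we have $A(\xi-\lambda\zeta)\in L^{\sigma'}$. By monotonicity and the hypotheses,
\begin{align*}
0&\le\limsup_{n\to\infty}\int_{\Omega_T}\psi\bigl(A(\xi_n)-A(\xi-\lambda\zeta)\bigr):(\xi_n-\xi+\lambda\zeta)\\
&\le\lambda\int_{\Omega_T}\psi\bigl(\chi-A(\xi-\lambda\zeta)\bigr):\zeta .
\end{align*}
We divide by $\lambda$ and let $\lambda\to0$, using dominated convergence. Thus $\int_{\Omega_T}\psi(\chi-A(\xi)):\zeta\ge0$ for every $\zeta$, which proves the lemma.
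\end{proof}

\end{document}
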